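\documentclass[a4paper]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\FF{\mathsf{F}}
\newcommand\RR{\mathsf{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\II{\mathcal{I}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Sym{Sym}

\title{The universal ideal sheaf functor\\ without the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  By results of Krug--Sosna and Belmans--Krug, the universal ideal sheaf embeds the derived category of a surface into that of its Hilbert scheme of $n\geq2$ points exactly when the surface has geometric genus and irregularity zero. We give a short proof of both implications, using neither the derived McKay correspondence nor the formulae for extensions of tautological objects. The method also recovers the converse to Addington's $\PP$-functor criterion, and it extends the theorem to Hilbert squares and cubes in higher dimension.
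\end{abstract}

\section{Introduction}
The Hilbert scheme $S^{[n]}$ of points on a smooth projective complex surface $S$ is a fine moduli space of ideal sheaves. Its universal ideal sheaf is the kernel of a Fourier--Mukai functor $\FF\colon\Db(S)\to\Db(S^{[n]})$. When this functor is fully faithful it relates the deformations of $S^{[n]}$ to the noncommutative deformations of $S$ \cite{BFR}. The purpose of this note is to give a simple proof of the theorem which says when that happens, namely \cite[theorem~A]{BK}.

\begin{alphatheorem}[Krug--Sosna, Belmans--Krug]\label{thm:main}
  For a smooth projective surface $S$ and an integer $n\geq2$, the following are equivalent:
  \begin{enumerate}
    \item the functor $\FF\colon\Db(S)\to\Db(S^{[n]})$ is fully faithful;
    \item $\OO_S$ is exceptional, that is, $\HH^1(S,\OO_S)=\HH^2(S,\OO_S)=0$.
  \end{enumerate}
\end{alphatheorem}

\paragraph{Earlier proofs}
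The structure sequence of the universal subscheme gives a triangle $\FF\to\FF'\to\FF''$, with right adjoints $\RR''\to\RR'\to\RR$. The existing proof starts from formulae for the four compositions $\RR'\FF'$, $\RR'\FF''$, $\RR''\FF'$, $\RR''\FF''$, or for the corresponding Hom-spaces \cite{Scala,KrugExt,Meachan}. These formulae, including their shorter derivation in \cite{KrugRemarks}, rest on the derived McKay correspondence of Bridgeland--King--Reid and Haiman \cite{BKR,Haiman}.

For (ii)$\Rightarrow$(i), Krug--Sosna \cite[theorem~1.2]{KS} also need the maps between these compositions, in order to cancel terms and arrive at $\RR'\FF=0$ and $\RR''\FF\cong[-1]$. For (i)$\Rightarrow$(ii), Belmans--Krug \cite[\S3]{BK} compare top degrees in the four formulae. They distinguish four cases, depending on the geometric genus and on the size of the irregularity relative to $n$.

\paragraph{The present proof}
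For (i)$\Rightarrow$(ii) we use a single skyscraper sheaf, and we need to know only that $\FF k(x)\to\FF'k(x)=\OO_{S^{[n]}}$ is an isomorphism outside codimension~2. There is no case distinction.

For (ii)$\Rightarrow$(i) we aim at the same two identities as Krug--Sosna, but work on the nested Hilbert scheme. This is the setting in which Addington \cite{Addington} treated K3 surfaces, and Belmans--Fu--Raedschelders \cite{BFR} treated $n=2$. Their arguments are the closest to ours, and both still compute the separate compositions and maps between them. We instead compare the universal \emph{ideals} for $n$ and $n-1$ points. This gives one triangle, \eqref{eq:key}, which computes $\RR''\FF$ directly. Its middle term vanishes when $\OO_S$ is exceptional, so nothing has to be cancelled. The underlying exact sequence of ideals is classical \cite{ES}, and is familiar from the induction in \cite{EGL}.

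The proof of theorem~\ref{thm:main} is contained in sections~\ref{sec:prelim}--\ref{sec:sufficient}. The last two sections give further uses of the same triangle, and are not needed for it.

\paragraph{$\PP$-functors}
Addington \cite{Addington} proved that $\FF$ is a $\PP^{n-1}$-functor for a K3 surface. We recover the converse from \cite[theorem~B]{BK}, again without the McKay correspondence.

\begin{alphatheorem}[Belmans--Krug]\label{thm:P}
  If $n\geq2$ and $\FF$ is spherical, or a $\PP^m$-functor with $m\geq1$, then $S$ is a K3 surface.
\end{alphatheorem}

\paragraph{Higher dimensions}
Hilbert schemes of two or three points are smooth in every dimension, and theorem~\ref{thm:main} carries over to them.

\begin{alphatheorem}\label{thm:higher}
  Let $X$ be a smooth projective variety of dimension $d\geq2$, and let $n\in\{2,3\}$. The universal ideal sheaf functor $\Db(X)\to\Db(X^{[n]})$ is fully faithful if and only if $\HH^i(X,\OO_X)=0$ for all $i>0$.
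\end{alphatheorem}

Sufficiency for $n=2$ is \cite[theorem~A]{BFR}. The other three implications are raised as questions at the end of \cite[\S3]{BK}.

\section{Preliminaries}\label{sec:prelim}
We work over $k=\mathbb{C}$. Functors are derived unless we say otherwise, and $\PP(-)$ parametrises quotients. Everything in this section is known.

\subsection{Functors and structure sheaves}\label{sub:functors}
For $m\geq1$ the Hilbert scheme $S^{[m]}$ is a smooth projective variety of dimension $2m$ \cite{Fogarty}. The universal subscheme $Z_m\subset S\times S^{[m]}$ is finite, flat and generically \'etale over $S^{[m]}$, so it is Cohen--Macaulay and reduced. Let $\II_m$ be its ideal sheaf. The kernels $\II_m\to\OO_{S\times S^{[m]}}\to\OO_{Z_m}$ give an exact triangle of Fourier--Mukai functors
\begin{equation}\label{eq:triangle}
  \FF_m\to\FF'_m\to\FF''_m\to\FF_m[1],
  \qquad \FF'_m=\HH^\bullet(S,-)\otimes\OO_{S^{[m]}}.
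\end{equation}
We drop the index when $m=n$, and write $\RR,\RR',\RR''$ for the right adjoints of $\FF,\FF',\FF''$.

The Hilbert--Chow morphism is a resolution of $S^m/\mathfrak{S}_m$, and quotient singularities are rational. Hence
\begin{equation}\label{eq:sym}
  \HH^\bullet(\OO_{S^{[m]}})\cong\bigl(\HH^\bullet(\OO_S)^{\otimes m}\bigr)^{\mathfrak{S}_m}.
\end{equation}
In particular $\HH^1(\OO_{S^{[m]}})\cong\HH^1(\OO_S)$ and $\HH^{2m}(\OO_{S^{[m]}})\cong\Sym^m\HH^2(\OO_S)$, and $\OO_{S^{[m]}}$ is exceptional whenever $\OO_S$ is.

\subsection{The nested Hilbert scheme}\label{sub:nested}
This subsection is not used in section~\ref{sec:necessary}. For $n\geq2$ let $N=S^{[n-1,n]}$ parametrise pairs $\zeta\subset\xi$ of subschemes of lengths $n-1$ and $n$. Let
\[
  f\colon N\to S^{[n-1]},\qquad g\colon N\to S^{[n]},\qquad q\colon N\to S
\]
send a pair to $\zeta$, to $\xi$, and to the point where they differ. We quote the following classical facts from \cite{Cheah} and \cite[propositions~2.1 and~2.2, and \S3]{ES}.
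\begin{itemize}
  \item $N$ is smooth and irreducible of dimension $2n$.
  \item $\gamma=(q,f)\colon N\to S\times S^{[n-1]}$ is the blowup along $Z_{n-1}$, and its exceptional divisor $E$ is irreducible.
  \item $\phi=(q,g)\colon N\to S\times S^{[n]}$ identifies $N$ with $\PP(\omega_{Z_n})$.
\end{itemize}
For the next lemma compare \cite[\S3.1]{Addington} and \cite{Song}. We include a proof.

\begin{lemma}\label{lem:nested}
  \leavevmode
  \begin{enumerate}
    \item The relative canonical bundles $\omega_g$ and $\omega_\gamma$ are both isomorphic to $\OO_N(E)$.
    \item $\gamma_*\OO_N\cong\OO_{S\times S^{[n-1]}}\cong\gamma_*\OO_N(E)$.
    \item $\phi_*\OO_N\cong\OO_{Z_n}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Both maps are \'etale away from $E$. At a general point of $E$ the scheme $\zeta$ is reduced. There $g$ and $\gamma$ are, analytically locally, products of an identity map with the double cover $\Bl_\Delta S^2\to S^{[2]}$ and with the blowup $\Bl_\Delta S^2\to S^2$. So both Jacobians vanish to order one along $E$.

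  (ii) The first isomorphism holds for any birational morphism of smooth projective varieties. By (i), the second is its Grothendieck dual.

  (iii) As $Z_n$ is Cohen--Macaulay of codimension~2, each of its points has a neighbourhood $V\subset S\times S^{[n]}$ with a resolution $0\to\OO_V^r\to\OO_V^{r+1}\to\II_n|_V\to0$. The transposed matrix presents $\omega_{Z_n}$. So $\phi^{-1}(V)$ is cut out in $V\times\PP^{r-1}$ by $r+1$ sections of $\OO(1)$. Its codimension is $r+1$, so the Koszul complex resolves its structure sheaf.

  The Koszul term in degree $-j$ is a sum of copies of $\OO(-j)$. It contributes nothing to the pushforward to $V$ if $0<j<r$, and it contributes only in degree $r-1-j<0$ if $j\geq r$. Hence $\phi_*\OO_N$ is a sheaf, and $\OO\to\phi_*\OO_N$ is surjective. It is therefore the structure sheaf of the scheme-theoretic image of $\phi$, which is $Z_n$ because $N$ and $Z_n$ are reduced.
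\end{proof}

By (iii) and the projection formula, and then by (i) and Grothendieck duality, we have
\begin{equation}\label{eq:adjoint}
  \FF''\cong g_*q^*,\qquad \RR''\cong q_*g^!,\qquad g^!\cong g^*(-)\otimes\OO_N(E).
\end{equation}
Let $p\colon S\times S^{[m]}\to S$ be the projection. Parts (iii) and (ii), with $m$ in place of $n$, give
\begin{equation}\label{eq:pushZ}
  p_*\OO_{Z_m}\cong\HH^\bullet(\OO_{S^{[m-1]}})\otimes\OO_S.
\end{equation}
This also holds for $m=1$, where $Z_1$ is the diagonal and $S^{[0]}$ is a point.

\section{The converse of Belmans--Krug}\label{sec:necessary}
We begin with the implication (i)$\Rightarrow$(ii) of theorem~\ref{thm:main}, for which fullness is enough.

Fix $x\in S$ and let $U=\{\xi\in S^{[n]}\mid x\notin\xi\}$. The complement of $U$ is the fibre of $Z_n\to S$ over $x$. Stratifying by the length at $x$ shows that its dimension does not depend on $x$, so it has codimension~2 in $S^{[n]}$. Put $P=\FF k(x)$. Since $\FF''k(x)$ vanishes on $U$, the morphism
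\[
  \iota\colon P\to\FF'k(x)=\OO_{S^{[n]}}
\]
from \eqref{eq:triangle} is an isomorphism over $U$.

\begin{proposition}\label{prop:necessary}
  If $n\geq2$ and $\FF$ is full, then $\HH^2(\OO_S)=\HH^1(\OO_S)=0$.
\end{proposition}

\begin{proof}
  As $2n>2$ we have $\Hom(k(x),k(x)[2n])=0$, and so $\Hom(P,P[2n])=0$. By Serre duality $\Hom(P,P\otimes\omega_{S^{[n]}})=0$. Thus every section of $\omega_{S^{[n]}}$ acts as zero on $P|_U\cong\OO_U$, and is itself zero. By Serre duality and \eqref{eq:sym} we get $\Sym^n\HH^2(\OO_S)=0$, hence $\HH^2(\OO_S)=0$.

  Now let $\alpha\in\HH^1(\OO_{S^{[n]}})$, viewed as a morphism $\OO\to\OO[1]$. By fullness $\alpha\otimes\id_P=\FF(v)$ for some $v\colon k(x)\to k(x)[1]$. We have $\FF'(v)=0$, since $\FF'$ factors through $\Db(k)$, where $v$ becomes a morphism $k\to k[1]$. Naturality of $\FF\to\FF'$ gives
  \[
    \alpha\circ\iota=\iota[1]\circ(\alpha\otimes\id_P)=\iota[1]\circ\FF(v)=\FF'(v)\circ\iota=0,
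  \]
  so $\alpha|_U=0$. On a smooth variety, the local cohomology of $\OO$ along a closed subset of codimension~2 vanishes in degree~1. So $\HH^1(\OO_{S^{[n]}})\to\HH^1(\OO_U)$ is injective, and $\alpha=0$. By \eqref{eq:sym} we get $\HH^1(\OO_S)=0$.
\end{proof}

\section{The fully faithfulness criterion of Krug--Sosna}\label{sec:sufficient}
The other implication comes from the following comparison of $\FF=\FF_n$ with $\FF_{n-1}$, which holds on every surface.

\begin{proposition}\label{prop:key}
  For $n\geq2$ and $B\in\Db(S)$ there are exact triangles
  \begin{align}
    &g^!\FF B\to f^*\FF_{n-1}B\otimes\OO_N(E)\to q^*B &&\text{in }\Db(N),\label{eq:upstairs}\\
    &\RR''\FF B\to\HH^\bullet(\FF_{n-1}B)\otimes\OO_S\to\HH^\bullet(\OO_{S^{[n-1]}})\otimes B &&\text{in }\Db(S).\label{eq:key}
  \end{align}
\end{proposition}

\begin{proof}
  By flatness, the pullbacks of $\II_n$ and $\II_{n-1}$ to $S\times N$ are the ideal sheaves of the two universal families. Their quotient is flat of length one over $N$, so it is a line bundle $L$ on the graph $\Gamma=(q,\id)\colon N\hookrightarrow S\times N$:
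  \[
    0\to(\id\times g)^*\II_n\to(\id\times f)^*\II_{n-1}\to\Gamma_*L\to0.
  \]
  Restricting to the graph shows that $L$ is a quotient of the underived pullback $\gamma^*\II_{n-1}$. So is $\II_{n-1}\cdot\OO_N=\OO_N(-E)$. As $\gamma^*\II_{n-1}$ has rank one, both line bundles are its quotient by torsion, and $L\cong\OO_N(-E)$.

  Tensor the sequence with $\OO_N(E)$ and apply its terms to $B$ as Fourier--Mukai kernels. By base change and \eqref{eq:adjoint} the result is \eqref{eq:upstairs}. Pushing forward along $q=p\circ\gamma$ gives \eqref{eq:key}, by lemma~\ref{lem:nested}(ii) and the projection formula.
\end{proof}

The next lemma disposes of the middle term. For $m=2$ the argument appears in \cite[\S3]{BFR}.

\begin{lemma}\label{lem:acyclic}
  If $\OO_S$ is exceptional, then $\HH^\bullet(\FF_mB)=0$ for all $m\geq1$ and $B\in\Db(S)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:sym} and \eqref{eq:pushZ}, the source and target of $p_*\OO_{S\times S^{[m]}}\to p_*\OO_{Z_m}$ are both isomorphic to $\OO_S$. The map sends $1$ to $1$, so it is nonzero and hence invertible. Therefore $p_*\II_m=0$, and $\HH^\bullet(\FF_mB)\cong\HH^\bullet(S,B\otimes p_*\II_m)=0$.
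\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
  Proposition~\ref{prop:necessary} gives (i)$\Rightarrow$(ii). Assume (ii) and fix $B\in\Db(S)$. Lemma~\ref{lem:acyclic} for $m=n$ shows that $\Hom^\bullet(\FF'A,\FF B)=0$ for all $A$. For $m=n-1$ it turns \eqref{eq:key} into an isomorphism $\RR''\FF B[1]\cong B$. With \eqref{eq:triangle} we obtain an isomorphism
  \[
    \theta_A\colon\Hom(\FF A,\FF B)\cong\Hom(\FF''A,\FF B[1])\cong\Hom(A,\RR''\FF B[1])\cong\Hom(A,B),
  \]
  natural in $A$. Put $e=\theta_B^{-1}(\id_B)$. Naturality gives $\theta_A(e\circ\FF(u))=u$ for every $u\colon A\to B$. So $u\mapsto\FF(u)$ is an injective linear map between spaces of the same finite dimension, and hence bijective.
\end{proof}

\section{The converse to Addington's criterion}\label{sec:P}
We now deduce theorem~\ref{thm:P} from proposition~\ref{prop:key}. The definitions of spherical and $\PP^m$-functors, see \cite[\S4]{BK}, provide an autoequivalence $T$ of $\Db(S)$ such that
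\begin{equation}\label{eq:P}
  \mathbb{S}_{S^{[n]}}\circ\FF\circ T^m\cong\FF\circ\mathbb{S}_S,
  \qquad \RR\FF=1+T+\dots+T^m\ \text{ on }\mathrm{K}_0(S).
\end{equation}
Here $\mathbb{S}$ is the Serre functor, and $m=1$ in the spherical case. As in \cite{BK}, we first show that $\omega_S$ is trivial by restricting to the open set $U$ of section~\ref{sec:necessary}. The idea of recovering an object from its image by restricting to non-reduced subschemes comes from \cite{KR}.

\begin{proof}[Proof of theorem~\ref{thm:P}]
  By \eqref{eq:P}, the object $B=T^mk(x)[2n-2]$ satisfies $\FF B\otimes\omega_{S^{[n]}}\cong\FF k(x)$. So $\FF B|_U\cong\omega_U^{-1}$. Given $y\neq x$, choose a reduced $\zeta\in S^{[n-1]}$ containing $y$ but not $x$, and let $C=\gamma^{-1}(y,\zeta)\cong\PP^1$. Then $g(C)\subset U$ and $\OO_N(E)|_C\cong\OO_C(-1)$. By lemma~\ref{lem:nested}(i),
  \begin{equation}\label{eq:crepant}
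    g^*\omega_{S^{[n]}}\cong\gamma^*\omega_{S\times S^{[n-1]}},
  \end{equation}
  and this bundle is trivial on $C$. Hence the first two terms of \eqref{eq:upstairs} restrict on $C$ to sums of shifts of $\OO_C(-1)$. Taking cohomology on $C$ shows that the derived fibre of $B$ at $y$ is zero.

  So $B$ is supported at $x$, and $\omega_U^{-1}\cong\FF B|_U\cong\HH^\bullet(B)\otimes\OO_U$. It follows that $B\cong k(x)$ and that $\omega_U$ is trivial. Then $\omega_{S^{[n]}}$ is trivial, since $U$ has complement of codimension~2. Applying $\gamma_*$ to \eqref{eq:crepant} shows that $\omega_S$ is trivial, so $S$ is K3 or abelian.

  Suppose that $S$ is abelian. By \eqref{eq:sym} we have $\sum_j\chi(\OO_{S^{[j]}})t^j=(1-t)^{-\chi(\OO_S)}=1$, so $\chi(\OO_{S^{[n-1]}})=0$. As $\RR'=\HH^\bullet(-)\otimes\omega_S[2]$, the triangle \eqref{eq:key} gives
  \[
    [\RR\FF A]=[\RR'\FF A]-[\RR''\FF A]=\bigl(\chi(\FF_nA)-\chi(\FF_{n-1}A)\bigr)[\OO_S]
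  \]
  for every $A$. By \eqref{eq:triangle} and \eqref{eq:pushZ} the coefficient is a multiple of $\chi(A)$, so it vanishes for $A=\OO_S$. Thus $(\RR\FF)^2=0$ on $\mathrm{K}_0(S)$. The nonzero class $[k(x)]\in\mathrm{K}_0(S)\otimes\mathbb{Q}$ is now killed by $(1+T+\dots+T^m)^2$, and also by $T^m-1$ because $B\cong k(x)$. These polynomials are coprime, which is a contradiction.
\end{proof}

\section{Hilbert squares and cubes in higher dimension}\label{sec:higher}
We finish with theorem~\ref{thm:higher}. We keep the notation of section~\ref{sec:prelim}, with $X$ in place of $S$. For $m\leq3$ the Hilbert scheme $X^{[m]}$ is smooth and irreducible \cite{Cheah}, so \eqref{eq:sym} still holds.

\begin{lemma}\label{lem:higher}
  For $d\geq2$ and $n\in\{2,3\}$, lemma~\ref{lem:nested} holds for $X$, apart from the formula for $\omega_\gamma$.
\end{lemma}

\begin{proof}
  A nested pair $\zeta\subset\xi$ is the same as a length one quotient of $\II_\zeta$ or, dually, of $\omega_\xi$. This holds in families and in every dimension, so $\PP(\II_{n-1})\cong N\cong\PP(\omega_{Z_n})$ as in \cite[\S3]{ES}. Both $Z_1\cong X$ and $Z_2\cong\Bl_\Delta X^2$ are smooth and irreducible. So $\gamma$ is the blowup in a smooth irreducible centre of codimension $d\geq2$, which gives (ii). The proof that $\omega_g\cong\OO_N(E)$ is unchanged.

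  A local algebra of length at most~3 has socle of dimension at most~2, so $\omega_{Z_n}$ is locally generated by two elements. Locally over $Z_n$, therefore, $N$ is a closed subscheme of $Z_n\times\PP^1$ whose ideal sheaf is a quotient of a sum of copies of $\OO(-1)$. Such a quotient has no higher direct images on $Z_n$. Hence $\phi_*\OO_N$ is a sheaf and a quotient of $\OO_{Z_n}$, and (iii) follows as before.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:higher}]
  By lemma~\ref{lem:higher}, proposition~\ref{prop:key}, lemma~\ref{lem:acyclic} and the proof of sufficiency apply to $X$ without change.

  For necessity we use \eqref{eq:key}, because for odd $d$ the top cohomology of $\OO_{X^{[n]}}$ need not detect $\HH^d(\OO_X)$. Suppose that $K\in\Db(X)$ lies in a triangle $K\to\mathcal{E}\to W\otimes k(x)$, where $W$ is a graded vector space and $\mathcal{E}$ has locally free cohomology sheaves. Since $d\geq2$, the map $\mathcal{H}^i(K)\to\mathcal{H}^i(\mathcal{E})$ is the natural map from the sheaf $\mathcal{H}^i(K)$ to its double dual. By the long exact sequence, the lengths of the kernels and cokernels of these maps add up to $\dim W$. So $\dim W$ depends only on $K$.

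  Take $K=\RR''\FF k(x)$. Then \eqref{eq:key} is such a triangle, with $W=\HH^\bullet(\OO_{X^{[n-1]}})$. If $\FF$ is fully faithful, then $K\to\RR'\FF k(x)\to\RR\FF k(x)\cong k(x)$ is another, with $W=k$, because $\RR'=\HH^\bullet(-)\otimes\omega_X[d]$. So $\HH^\bullet(\OO_{X^{[n-1]}})$ is one-dimensional. By \eqref{eq:sym} it contains a copy of $\HH^\bullet(\OO_X)$, and the claim follows.
\end{proof}

\end{document}
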